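# Shortest p disjoint paths to all targets with p runs of Dijkstra's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilò, D'Angelo, Gualà, Leucci, Proietti and Rossi proved that cheapest systems of $p$ edge-disjoint paths from one source to all other vertices fit in a subgraph with $p(n-1)$ edges, and can be found in $O(p^2n^2+pn^2\log n)$ time. We give a short proof of the full theorem. Existence follows from a one-paragraph exchange argument. The algorithm runs Dijkstra's algorithm $p$ times on an auxiliary graph, and its correctness rests on one lemma.

## 1. Introduction

Let $G=(V,E)$ be a digraph with $n$ vertices, $m$ edges, costs $c:E\to\mathbb R_{\ge0}$ and a distinguished vertex $s$. There are no loops or parallel edges, so $m\le n^2$. Opposite edges are allowed.

**Theorem** (Bilò et al. [2]). *Suppose that $G$ has $p$ edge-disjoint $s$–$t$ paths for every $t\ne s$. In deterministic $O(p^2n^2+pn^2\log n)$ time one can compute*

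1. *a subgraph $H$ in which $s$ has in-degree $0$ and every other vertex has in-degree $p$, and*
2. *for every $t\neq s$, a system of $p$ edge-disjoint $s$–$t$ paths in $H$ whose total cost is minimum among all such systems in $G$.*

The size $p(n-1)$ is optimal, because $p$ edge-disjoint paths to $t$ need $p$ edges entering $t$.

**Previous work.** For $p=1$, the subgraph is a shortest-path tree. Suurballe and Tarjan [7] solved the case $p=2$ in near-linear time. For general $p$, treating each target separately by successive shortest paths takes $O(pn(m+n\log n))$ time. Without costs, the existence of $H$ follows from a theorem of Lovász [6], reproved by Joó [5].

The only proof of the Theorem that I know of is the one in [2]. Its arXiv version uses six lemmas for existence and eight more for the algorithm. Paths are compared by a lexicographic tie-breaking rule. Each phase computes $n-1$ shortest-path trees to obtain potentials, then $n-1$ reverse shortest-path trees, and then runs a Dijkstra-like procedure that needs its own correctness proof.

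**What is new.** The bounds are those of [2]. The contribution is a simpler proof and a simpler algorithm.

- Section 3 proves existence directly, without augmenting paths or induction on $p$.
- Sections 4 and 5 prove the whole Theorem, independently of Section 3. We join sparse residual graphs for all targets into one graph by zero-cost arcs. A single ordinary shortest-path computation in this graph gives all residual distances, the edges to add to $H$, and the potential for the next round. Ties may be broken arbitrarily.

**Borrowed ideas.** From [2] we keep three ideas: growing $H$ by one entering edge per vertex per round, using the sparse residual graphs that form our layers, and comparing the flows to two targets. The vertex-by-vertex pruning in Section 3 is the scheme used in [5] for the problem without costs. The only results we assume are the textbook facts in Section 2.

## 2. Notation and textbook facts

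Paths and cycles are directed and simple. Walks may repeat vertices. The *excess* of a set of arcs at a vertex is its in-degree minus its out-degree there. A *source* of the set is a vertex of negative excess, and a *sink* is a vertex of positive excess.

A *$k$-flow to $t$* is a subset of $E$ with excess $-k$ at $s$, $k$ at $t$, and $0$ elsewhere. A subset of $E$ is *cheapest* if it has minimum cost among the subsets of $E$ with the same excesses.

For $A\subseteq E$, the *residual graph* $R(A)$ is obtained from $G$ by reversing the edges of $A$ and negating their costs. Each arc remembers the edge it came from. We identify a subset of $E$ with its $0/1$ vector. We identify a set $Q$ of arcs of $R(A)$ with the vector in $\{0,\pm1\}^E$ that is $+1$ on its forward arcs and $-1$ on its reversed arcs. Then $A+Q$ is a subset of $E$, and cost and excess are linear.

For $A,X\subseteq E$, the difference $X-A$ is a set of arcs of $R(A)$. Moreover,

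$$\text{if } Q\subseteq X-A,\text{ then } X-Q \text{ is a subset of } E, \tag{1}$$

since $X-Q$ agrees with $A$ on the edges of $Q$ and with $X$ elsewhere.

We use three standard facts; see [1].

**(F1) Flow decomposition.** Every set of arcs can be partitioned into cycles and paths, with each path leading from a source of the set to a sink of the set.

**(F2) Successive shortest paths.** If $A$ is cheapest, then $R(A)$ has no negative cycle, and $A+P$ is cheapest for every shortest $s$–$t$ path $P$ in $R(A)$.

**(F3) Dijkstra's algorithm with a potential** [3, 4]. A *potential* is a real function $\pi$ with $\pi(y)\le\pi(x)+c(a)$ for every arc $a$ from $x$ to $y$. Given a potential on a digraph with $N$ nodes and $M$ arcs, the distances from one node and a shortest-path tree can be computed in $O(M+N\log N)$ time.

By (F1), a $p$-flow to $t$ consists of $p$ edge-disjoint $s$–$t$ paths and some cycles. As $c\ge0$, the cycles can be discarded. So it suffices to find cheapest $p$-flows.

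## 3. Existence

**Proposition.** *Under the hypothesis of the Theorem, let $B$ be a cheapest $p$-flow to $v$. Then every $t\ne s$ has a cheapest $p$-flow $A$ whose edges entering $v$ all belong to $B$.*

*Proof.* Choose a cheapest $p$-flow $A$ to $t$ that differs from $B$ in as few edges as possible. If $A-B$ contained a cycle $C$, then $c(C)\ge0$ by (F2), and $A-C$ would be a cheapest $p$-flow to $t$ closer to $B$. So $A-B$ is acyclic. Its only possible source is $v$, so by (F1) it is a union of paths starting at $v$. Hence none of its arcs enters $v$. In particular, no edge of $A\setminus B$ enters $v$. ∎

Delete the edges entering $s$. Then, for each $v\ne s$ in turn, take a cheapest system of $p$ edge-disjoint $s$–$v$ paths in the current graph, and delete the edges entering $v$ that it does not use. By the Proposition, no optimum changes. The remaining graph is the required $H$.

## 4. One graph for all targets

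Fix $k\ge0$. Suppose that for every $t\ne s$ we have a cheapest $k$-flow $F_t$ to $t$, and that $H\subseteq E$ contains all these flows. Write $R_t=R(F_t)$.

Call the edges outside $H$ *new*. They are forward arcs in every $R_t$. Write $\operatorname{new}(Q)$ for the set of new edges used by $Q$.

Define a digraph $\Gamma$ with a root $r$ and a node $v_t$ for every $v\in V$ and $t\ne s$. The nodes with subscript $t$ form *layer $t$*. There are three kinds of arcs.

- **Root arcs** $r\to s_t$ of cost $0$, for all $t\neq s$.
- **Layer arcs.** Layer $t$ is a copy of $R_t$, with its costs, from which all new edges are omitted except those entering $t$.
- **Links** $v_v\to v_t$ of cost $0$, for all distinct $v,t\in V\setminus\{s\}$.

For a set $W$ of arcs of $\Gamma$, let $\operatorname{new}(W)$ be the set of new edges with a copy in $W$. By construction, new edges entering $s$ have no copy in $\Gamma$, and

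$$\text{a new edge entering } v\ne s \text{ has exactly one copy in } \Gamma, \text{ which enters } v_v. \tag{2}$$

The lemma says that the links compensate exactly for the omitted edges.

**Lemma.** *Let $v\in V$ and $t\ne s$.*

**(a)** *For every walk $W$ from $r$ to $v_t$ in $\Gamma$, there is an $s$–$v$ path $Q$ in $R_t$ with $c(Q)\le c(W)$ and $\operatorname{new}(Q)\subseteq\operatorname{new}(W)$.*

**(b)** *For every $s$–$v$ path $P$ in $R_t$, there is a walk from $r$ to $v_t$ in $\Gamma$ of cost at most $c(P)$.*

*Proof.* Both parts use the same exchange. Given targets $x,y$ and an $s$–$v$ path $P$ in $R_x$, put

$$Y=(F_x+P)-F_y .$$

This is a set of arcs of $R_y$. We have $\operatorname{new}(Y)=\operatorname{new}(P)$, because $F_x,F_y\subseteq H$. Furthermore,

$$\text{every } s\text{–}v \text{ path } Q\subseteq Y \text{ satisfies } c(Q)\le c(P). \tag{3}$$

Indeed, by (1), $F_x+P-Q$ is a subset of $E$. It has the same excesses as $F_x$, and $F_x$ is cheapest.

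**(a)** Use induction on the length of $W$, for all $v$ and $t$ at once. If $W$ is a single root arc, take the empty path. Otherwise, let $P$ be the path given by induction for $W$ without its last arc.

If the last arc is a layer arc, append the corresponding arc of $R_t$ to $P$. If this creates a cycle, remove it. By (F2), the removal does not increase the cost.

If the last arc is the link $v_v\to v_t$, then $P$ is an $s$–$v$ path in $R_v$. In $Y=(F_v+P)-F_t$, the vertex $s$ is a source and $v$ is the only sink. By (F1), $Y$ contains an $s$–$v$ path $Q$. It lies in $R_t$, it has $\operatorname{new}(Q)\subseteq\operatorname{new}(P)$, and $c(Q)\le c(P)$ by (3).

**(b)** Use induction on $|\operatorname{new}(P)|$, for all $v$ and $t$ at once. If $P$ has no new edge, follow the root arc to $s_t$ and then the copy of $P$ in layer $t$.

Otherwise, the part of $P$ after its last new edge can be copied in layer $t$. So we may assume that $P$ ends with a new edge $e=(u,v)$. In particular, $v\ne s$.

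The set $Y=(F_t+P)-F_v$ contains $e$, and its only possible sources are $s$ and $v$. Decompose it by (F1). A path starting at $v$ cannot contain $e$, so there are two cases.

*Case 1: $e$ lies on a path starting at $s$.* Let $Q$ be the initial segment of that path ending with $e$. By (3), $c(Q)\le c(P)$. Removing $e$ from $Q$ leaves an $s$–$u$ path in $R_v$ with fewer new edges than $P$. By induction, $\Gamma$ has a walk from $r$ to $u_v$ of cost at most $c(Q)-c(e)$. Extend it by the copy $u_v\to v_v$ of $e$ and, if $v\ne t$, by the link $v_v\to v_t$.

*Case 2: $e$ lies on a cycle $C$.* This is a cycle of $R_v$, so $c(C)\ge0$. By (1), $F_t+P-C$ is a subset of $E$, so the vector $P-C$ is a set of arcs of $R_t$. It has the same excesses as $P$, costs at most $c(P)$, and its new edges lie in $\operatorname{new}(P)\setminus\{e\}$. By (F1) and (F2), it consists of an $s$–$v$ path $P'$ and cycles of nonnegative cost. Thus $c(P')\le c(P)$, and induction applies to $P'$. ∎

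## 5. The algorithm

Start with $H=\emptyset$, all $F_t=\emptyset$, and $\pi=0$. Repeat the following round $p$ times.

> 1. Build $\Gamma$. Using the potential $\pi$, compute the distances $\delta$ from $r$ and a shortest-path tree $T$.
> 2. Let $H'=H\cup\operatorname{new}(T)$.
> 3. For each $t\ne s$, use breadth-first search to find an $s$–$t$ path $P_t$ in $R_t$ whose arcs are tight and come from edges of $H'$. An arc $a$ from $u$ to $v$ is *tight* if $\delta(v_t)=\delta(u_t)+c(a)$.
> 4. Set $F_t\leftarrow F_t+P_t$ for all $t\neq s$, set $H\leftarrow H'$, and set $\pi\leftarrow\delta$.

**Proof of the Theorem.** We show that after $k$ rounds:

- **(i)** each $F_t$ is a cheapest $k$-flow to $t$ and is contained in $H$;
- **(ii)** $H$ has in-degree $0$ at $s$ and at most $k$ elsewhere;
- **(iii)** $\pi$ is a potential for the graph $\Gamma$ built from the current flows and $H$.

These statements hold for $k=0$, since $c\ge0$. Assume them for some $k<p$ and consider the next round.

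By the Lemma, $\delta(v_t)$ equals the distance $d_t(v)$ from $s$ to $v$ in the *whole* residual graph $R_t$. All these distances are finite. Indeed, for $v\neq s$, take a $p$-flow $X$ to $v$. By (F1), $X-F_v$ contains an $s$–$v$ path of $R_v$. So $v_v$ is reachable in $\Gamma$, and hence so is every $v_t$.

*(i)* Apply part (a) of the Lemma to the path from $r$ to $t_t$ in $T$. This gives a shortest $s$–$t$ path of $R_t$ that uses only edges of $H'$. Its arcs are tight, so the search in step 3 succeeds. Any $s$–$t$ path of tight arcs costs $d_t(t)$, so $P_t$ is shortest. By (F2), $F_t+P_t$ is a cheapest $(k+1)$-flow to $t$. It lies in $H'$.

*(ii)* The tree $T$ has only one arc entering $v_v$. By (2), step 2 adds at most one edge entering each $v\ne s$, and none entering $s$.

*(iii)* The function $d_t$ is a potential on all of $R_t$, and it remains one when tight arcs are reversed. So $\delta$ satisfies the potential inequality on every layer arc of the next $\Gamma$. It also satisfies it on the root arcs and links, because these belong to the current $\Gamma$, where $\delta$ is the distance function.

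After $p$ rounds, $H$ contains a cheapest $p$-flow to every $t\ne s$. The in-degree of $t$ is therefore at least $p$, and by (ii) it is exactly $p$.

*Running time.* Throughout, $|H|\le pn$. Store each $F_t$ as a bit vector indexed by the edges of $H$. The graph $\Gamma$ has at most $n^2$ nodes and at most $n|H|+m+n^2=O(pn^2)$ arcs, and it can be built in $O(pn^2)$ time. By (F3), step 1 takes $O(pn^2+n^2\log n)$ time. Each search in step 3 examines only the $O(pn)$ edges of $H'$, so steps 2–4 take $O(pn^2)$ time.

The $p$ rounds thus take $O(p^2n^2+pn^2\log n)$ time. Decomposing the final flows into paths takes another $O(pn)$ time per target. ∎

## 6. Dropping the connectivity assumption

Let $\lambda(t)$ be the maximum number of edge-disjoint $s$–$t$ paths. Bilò et al. extend the Theorem to arbitrary digraphs, with $\min\{p,\lambda(t)\}$ paths to $t$ and the same in-degree at $t$. They do so by adding dummy vertices. Our algorithm gives this extension directly: discard the nodes of $\Gamma$ found to be unreachable, and leave $F_t$ unchanged when $t_t$ is unreachable.

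The invariant is now that, after $k$ rounds, $F_t$ is a cheapest flow of value $\min\{k,\lambda(t)\}$, and this value bounds the in-degree of $t$ in $H$. Four points need checking.

- Statement (3) and the proof of part (b) hold whatever the values of the flows.
- In the link case of part (a), the path $P$ shows that $F_v$ is not a maximum flow. So $F_v$ has value $k$, which is at least the value of $F_t$. Hence $s$ is still a source of $Y$, and $v$ is still its only sink.
- Augmenting reverses only arcs between reachable vertices, so it makes no further vertex reachable in $R_t$. By part (a), discarded nodes remain unreachable. On the retained nodes, $\delta$ is finite and is a potential as before.
- By (2), $H$ gains an edge entering $v$ only if $v_v$ is reachable. In that round the value of $F_v$ also grows by one.

The rest of the proof and the time bound are unchanged. The vertex-disjoint version reduces to this one by the usual vertex splitting, as in [2, 7].

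## References

[1] R. K. Ahuja, T. L. Magnanti and J. B. Orlin. *Network Flows: Theory, Algorithms, and Applications.* Prentice Hall, 1993. Chapters 3, 4 and 9.

[2] D. Bilò, G. D'Angelo, L. Gualà, S. Leucci, G. Proietti and M. Rossi. Single-source shortest $p$-disjoint paths: fast computation and sparse preservers. *STACS 2022*, LIPIcs 219, 12:1–12:21. arXiv:2106.12293.

[3] J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *J. ACM* 19 (1972), 248–264.

[4] M. L. Fredman and R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM* 34 (1987), 596–615.

[5] A. Joó. Greedoids from flames. arXiv:2008.09107, 2020.

[6] L. Lovász. Connectivity in digraphs. *J. Combin. Theory Ser. B* 15 (1973), 174–177.

[7] J. W. Suurballe and R. E. Tarjan. A quick method for finding shortest pairs of disjoint paths. *Networks* 14 (1984), 325–336.
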